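\documentclass[11pt]{amsart}
\usepackage{fullpage, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{H}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Prescribed generators and cardinal invariants]{On prescribed generators and cardinal invariants \\ for von Neumann algebras}
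\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a self-adjoint element of a countably-generated von Neumann algebra is the real part of a single generator unless it is central in some nonabelian direct summand, and that the possible imaginary parts are then norm dense. In a separably-acting $\mathrm{II}_1$ factor, $n\geq 2$ nontrivial subalgebras have unitary conjugates that generate if and only if their free product is a factor, and then generic conjugates generate. These results sharpen the single generation theorem that follows from work of Sherman and OpenAI, which is an ingredient in the proofs. We also answer a question of Hu and Neufang: for every infinite-dimensional $C^*$-algebra, the decomposability number of the double dual equals the density character of the dual.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much of a generator for a von Neumann algebra $\M$ can be chosen in advance. Our main result (Theorem \ref{T:main}) says that when $\M$ is countably-generated, a subset $S$ generates $\M$ together with one self-adjoint element $b$, unless $S$ is central in some nonabelian direct summand. Moreover such $b$ are norm dense, and one $b$ can serve countably many subsets at once. In a separably-acting $\mathrm{II}_1$ factor we can prescribe the unitary orbits of all the generators, subject to an explicit necessary and sufficient condition (Theorem \ref{T:orbits}). For instance, three projections of trace $\frac13$ always generate after an arbitrarily small norm perturbation. We also prove that $\dec(\A^{**})=\dens(\A^*)$ for every infinite-dimensional $C^*$-algebra $\A$ (Theorem \ref{T:dual}; the notation is explained in the next section).

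The background is the generator problem, which asked whether every separably-acting von Neumann algebra is singly-generated. Sherman proved that a positive answer would extend to all countably-generated algebras (\cite[Theorem 3.4]{S}). A recent preprint of OpenAI supplies that answer by settling the remaining case of $\mathrm{II}_1$ factors (\cite{O}). It also proves a relative statement: if $\N$ is an irreducible subfactor of a separably-acting $\mathrm{II}_1$ factor $\M$, then the unitaries $u$ with $W^*(\N,u)=\M$ form a dense $G_\delta$ for the trace $2$-norm. This suggests the following question.

\begin{question}\label{Q:mate}
Which subsets of a countably-generated von Neumann algebra generate it with the help of one more self-adjoint (equivalently, unitary) element?
\end{question}

Our answer extends the relative statement in three ways. The algebra may be of any type and need not be separably-acting, irreducibility is replaced by a condition that is also necessary (in a factor, one nonscalar element is enough), and density holds in operator norm. We do not give a new solution of the generator problem. The single generation theorem of \cite{O} is quoted as Theorem \ref{T:O} and applied to a corner of $\M$.

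The closest earlier results on norm density allow both parts of an operator to move. Halmos showed that the irreducible operators are a dense $G_\delta$ in $\B(\ell^2)$ (\cite{H1}), and this was extended to separably-acting factors in \cite{FSW} and to separably-acting algebras in \cite{AMSSY}. A separably-acting finite factor is known to have generating self-adjoint pairs with one member near a scalar and the other near any given self-adjoint element (see \cite[Lemma 2.1]{Ma} and the source cited there). For density of generators in $C^*$-algebras, see \cite{BCC}.

The solution of the generator problem leaves open a second question considered in \cite{S}.

\begin{question}\label{Q:HN} (\cite[Remark 6.7(iii)]{HN}, \cite[Section 7.2]{S})
Does $\dec(\A^{**})=\dens(\A^*)$ hold for every infinite-dimensional $C^*$-algebra $\A$?
\end{question}

Hu and Neufang verified this for many algebras associated to locally compact groups, and Sherman for algebras that are type I or have at most continuum many generators (\cite[Proposition 7.1]{S}). Our proof of the general case is independent of \cite{O}.

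Section \ref{S:tools} collects notation, quoted results, and three lemmas. Section \ref{S:main} answers Question \ref{Q:mate}, and Section \ref{S:orbits} applies the answer to unitary orbits in $\mathrm{II}_1$ factors. Section \ref{S:dual} answers Question \ref{Q:HN} and finds the range of $(\gen,\dec)$ on double duals. We work in ZFC throughout.

\section{Tools for producing generators}\label{S:tools}

Subalgebras contain the unit of the ambient algebra (which may be a corner), and $W^*(S)$ is the von Neumann subalgebra generated by $S$. Topological terms refer to the operator norm unless we say otherwise. We write $\M_{sa}$ for the self-adjoint part of $\M$, $\U(\M)$ for its unitary group, $l(x)$ for the left support of $x$, and $p^\perp$ for $1-p$. We often use the fact that projections which are close are conjugate by a unitary close to $1$.

As in \cite{S}, $\gen(\M)$ is the least cardinality of a nonempty generating set, $\dec(\M)$ is the largest cardinality of an orthogonal family of nonzero projections, and $\chi_r(\M)$ is the least dimension of a faithful normal representation. Thus ``separably-acting'' means $\chi_r(\M)\leq\aleph_0$. The density character of a Banach space is denoted $\dens$, and $\C=2^{\aleph_0}$.

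\begin{theorem}\label{T:S} $($\cite[Theorems 2.1 and 4.1, Corollary 2.4]{S}$)$
\begin{enumerate}
\item We have $\gen(\M)\cdot\dec(\M)=\chi_r(\M)$ and $\aleph_0\cdot\chi_r(\M)=\dens(\M_*)\leq\C^{\gen(\M)}$. The $\sigma$-strong density character of $\M$ is $\aleph_0\cdot\gen(\M)$.
\item The invariants $\chi_r$ and $\dec$ are additive on direct sums, while $\gen(\sum^\oplus_{i\in I}\M_i)$ is the least cardinal $\kappa\geq\sup\gen(\M_i)$ with $\C^\kappa\geq|I|$.
\item If $\gen(\M)\leq\aleph_0$, then $\M$ is a direct sum of at most $\C$ separably-acting algebras.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:O} $($\cite{O}, with the reduction in \cite[Corollary 2]{Wi}$)$
Every separably-acting von Neumann algebra is generated by two self-adjoint elements.
\end{theorem}

Call $b\in\M_{sa}$ a \textit{mate} for $S\subseteq\M$ if $W^*(S,b)=\M$. The first two lemmas are standard. The third is a norm-controlled form of \cite[Lemma 3.2]{S}.

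\begin{lemma}\label{L:corner}
Let $\QQ\subseteq\M$ be a von Neumann subalgebra and $f\in\QQ$ a projection with central support $1$ in $\QQ$. If $f\M f\subseteq\QQ$, then $\QQ=\M$.
\end{lemma}

\begin{proof}
Write $1=\sum v_jv_j^*$ with partial isometries $v_j\in\QQ$ satisfying $v_j^*v_j\leq f$. For $x\in\M$ each $v_j^*xv_k$ lies in $f\M f$, so each $v_jv_j^*xv_kv_k^*$ lies in $\QQ$.
\end{proof}

\begin{lemma}\label{L:Gdelta}
Let $\M$ be separably-acting, and let $y$ and $x_j$ $(j\in J)$ be continuous maps from a metric space $X$ to $\M$. Then $\{t\in X\mid y(t)\in W^*(\{x_j(t)\}_j)\}$ is a $G_\delta$. Consequently so is $\{t\in X\mid W^*(\{x_j(t)\}_j)=\M\}$.
\end{lemma}

\begin{proof}
For a faithful normal state $\varphi$, the norm $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ induces the strong topology on bounded sets. By Kaplansky density, $t$ lies in the first set if and only if for each $n$ there is a *-polynomial $P$ in the $x_j$ with $\|P(t)\|<\|y(t)\|+1$ and $\|P(t)-y(t)\|_\varphi<1/n$. For fixed $n$ this is an open condition. For the second set, let $y$ run through a countable generating set.
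\end{proof}

\begin{lemma}\label{L:glue} ${}$
\begin{enumerate}
\item If $\DD$ is abelian and countably-generated, its self-adjoint generators are dense in $\DD_{sa}$.
\item Let $\{z_i\}_{i\in I}$ be central projections of $\M$ with sum $1$, where $|I|\leq\C$. Given $b_0\in\M_{sa}$ and $\varepsilon>0$, there is $b\in\M_{sa}$ with $\|b-b_0\|\leq\varepsilon$ and the following property: $b$ is a mate for every set $S$ such that, for all $i$, $z_ib_0$ is a mate for $z_iS$ in $z_i\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By von Neumann's theorem (\cite[Satz 10]{vN}; see \cite[Section 3]{S} for this generality), $\DD$ has a generator $d$ with $0\leq d\leq\frac12$. Given $b_0\in\DD_{sa}$, put $b=\varepsilon(\lfloor b_0/\varepsilon\rfloor+d)$. Then $\|b-b_0\|\leq\varepsilon$, and $d$ belongs to $W^*(b)$ because it is the fractional part of $b/\varepsilon$.

(2): Choose distinct $t_i\in[0,1]$ and apply (1) to $\DD=W^*(b_0,\sum t_iz_i)$. This gives $b$ near $b_0$ such that $W^*(b)$ contains $b_0$ and every $z_i$. For $S$ as in the statement, $W^*(S,b)$ then contains every $z_i\M$.
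\end{proof}

\section{Generators with a prescribed real part}\label{S:main}

Say that $S\subseteq\M$ is \textit{admissible} if $z\M$ is abelian whenever $z$ is a central projection such that $zS$ lies in the center of $\M$. This property passes to direct summands. In a factor other than $\mathbb{C}$ it just means that $S$ contains a nonscalar element. For factors, then, Theorem \ref{T:main} is an analogue of the theorem of Guralnick and Kantor that every nonidentity element of a finite simple group belongs to a generating pair (\cite{GK}).

Storing several generators in different matrix entries of one operator is an old technique (\cite{DP,Wo}). There one is free to build the matrix units into the generator. Here they must be extracted from an element we are not allowed to choose, and this yields only a small corner. The next lemma will give that corner full central support in the algebra we generate.

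\begin{lemma}\label{L:support}
Let $\N$ be a $\sigma$-finite von Neumann algebra, $\CC\subseteq\N$ an abelian von Neumann subalgebra, and $r\in\N$ a projection with central support $1$. There are unitaries $w\in\N$ arbitrarily close to $1$ such that $ewr\neq0$ for every nonzero projection $e\in\CC$.
\end{lemma}

\begin{proof}
For $x$ in the Banach space $\N r$, let $k(x)$ be the largest projection in $\CC$ with $k(x)x=0$. Fix a faithful normal state $\varphi$, and put $U_n=\{x\in\N r\mid\varphi(k(x))<1/n\}$.

\underline{$U_n$ is open}: Suppose $x_j\to x$ with $x_j\notin U_n$, and let $d\in\CC$ be a $\sigma$-weak cluster point of the $k(x_j)$. Then $0\leq d\leq1$, $\varphi(d)\geq1/n$, and $dx=0$. So $d\leq k(x)$, and $x\notin U_n$.

\underline{$U_n$ is dense}: For $x,y\in\N r$ and distinct real $s,t$ we have $k(x+sy)k(x+ty)=k(x)k(y)$. The projections $k(x+ty)-k(x)k(y)$ are therefore mutually orthogonal, and by $\sigma$-finiteness
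\begin{equation}\label{E:k}
k(x+ty)=k(x)k(y)\quad\text{for all but countably many }t.
\end{equation}
Since $r$ has central support $1$, $\bigwedge_{y\in\N r}k(y)=0$. Hence there are $y_1,\dots,y_m$ with $\varphi(k(y_1)\cdots k(y_m))<1/n$. Applying \eqref{E:k} $m$ times, we find arbitrarily small $t_1,\dots,t_m$ with $x+\sum t_jy_j\in U_n$.

By Baire's theorem there are $x\in\N r$ arbitrarily close to $r$ with $k(x)=0$. The projection $l(x)=x(x^*x)^{-1}x^*$, with the inverse taken in $r\N r$, is close to $r$. So $l(x)=wrw^*$ for a unitary $w$ close to $1$. If $e\in\CC$ is a projection with $ewr=0$, then $ex=0$ and thus $e=0$.
\end{proof}

\begin{lemma}\label{L:local}
Let $\M$ be separably-acting, let $a,b_0\in\M_{sa}$ with $a$ not central, and let $\varepsilon>0$. There is a nonzero central projection $z$ such that $za$ has a mate in $z\M$ within $\varepsilon$ of $zb_0$.
\end{lemma}

\begin{proof}
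The elements of $\M_{sa}$ commuting with $a$ form a proper closed subspace. So we may assume that $b_0$ has finite spectrum and does not commute with $a$.

We will make finitely many moves of two kinds: \textit{cutting} all the data by a nonzero central projection, and \textit{rotating}, which means conjugating $a$ alone by a unitary as close to $1$ as we like. Afterwards we will find an abelian von Neumann algebra $\DD\ni b_0$ with $W^*(a,\DD)=\M$. This suffices. In terms of the original data it says that $zb_0\in\DD$ and $W^*(wzaw^*,\DD)=z\M$, where $w\in\U(z\M)$ is close to $z$. Lemma \ref{L:glue}(1) gives a self-adjoint generator $d$ of $\DD$ close to $zb_0$, and $w^*dw$ is the required mate.

\underline{Two equivalent projections}: There are distinct eigenprojections $e_1,e_2$ of $b_0$ with $x=e_1ae_2\neq0$. Let $f_1\leq e_1$ and $f_2\leq e_2$ be the spectral projections of $|x^*|$ and $|x|$ for the interval $[\|x\|/2,\infty)$. Then
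\begin{equation}\label{E:inv}
\text{there is }y\in f_2\M f_1\text{ with }(f_1af_2)y=f_1\text{ and }y(f_1af_2)=f_2.
\end{equation}
This property survives cutting and sufficiently small rotations. Put $f=f_1+f_2$, and cut so that $f$ has central support $1$. Note that $f$ commutes with $b_0$ and that $b_0f_j\in\mathbb{C}f_j$. If $f=1$, put $\CC=\{0\}$ and skip the next step.

\underline{Linking $f$ to $f^\perp$}: Cut so that $f^\perp$ also has central support $1$. We first arrange that $f^\perp af\neq0$. Suppose that $f^\perp af=0$, so that $a$ commutes with $f$. If $a$ commuted with every $k\in f^\perp\M f$, we would have $kf_1af_2=akf_1f_2=0$ for all such $k$. Then $f^\perp\M f_1af_2=0$, so $f_1af_2=0$, contradicting \eqref{E:inv}. Choose $k\in f^\perp\M f$ with $ka\neq ak$, and put $h=k+k^*$. The derivative of $f^\perp e^{ith}ae^{-ith}f$ at $t=0$ is $i(ka-ak)\neq0$, so a small rotation makes $f^\perp af$ nonzero.

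Now cut so that $r=l(f^\perp af)$ has central support $1$. Let $\CC$ be a maximal abelian *-subalgebra of $\N=f^\perp\M f^\perp$ containing $f^\perp b_0$. Take $w\in\U(\N)$ from Lemma \ref{L:support} and rotate by $f+w$. This replaces $f^\perp af$ with $wf^\perp af$, so that
\begin{equation}\label{E:link}
eaf\neq0\quad\text{for every nonzero projection }e\in\CC.
\end{equation}

\underline{The algebra $\DD$}: Let $v$ be the partial isometry in the polar decomposition of $f_1af_2$. By \eqref{E:inv}, $vv^*=f_1$ and $v^*v=f_2$. Theorem \ref{T:O} provides self-adjoint generators $h_1,h_2$ for $f_1\M f_1$. Put
$$\DD=W^*(f_1,\ f_2,\ h_1,\ v^*h_2v,\ \CC),\qquad\QQ=W^*(a,\DD).$$
The algebra $\DD$ contains $b_0$. It is abelian, because $h_1$, $v^*h_2v$, and $\CC$ live under the orthogonal projections $f_1$, $f_2$, and $f^\perp$. The algebra $\QQ$ contains $v$, hence $h_2$, hence $f_1\M f_1$.

Let $1-e$ be the central support of $f_1$ in $\QQ$. Since $v\in\QQ$, we have $e\leq f^\perp$. Since $e$ commutes with $\CC$, it belongs to $\CC$. But $eaf=aef=0$, so $e=0$ by \eqref{E:link}. Lemma \ref{L:corner} gives $\QQ=\M$.
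\end{proof}

\begin{theorem}\label{T:main}
Let $\M$ be a countably-generated von Neumann algebra. For a subset $S\subseteq\M$ the following are equivalent:
\begin{enumerate}
\item $S$ is admissible;
\item $W^*(S,b)=\M$ for some $b\in\M_{sa}$;
\item the set of such $b$ is norm dense in $\M_{sa}$.
\end{enumerate}
Moreover, the common mates of countably many admissible sets are norm dense in $\M_{sa}$, and they form a $G_\delta$ if $\M$ is separably-acting.
\end{theorem}

\begin{proof}
Clearly (3) implies (2). If $b$ is a mate for $S$ and $zS$ is central, then $z\M$ is generated by $zb$ and central elements, so it is abelian. Thus (2) implies (1). It remains to prove the last sentence, which contains the implication from (1) to (3).

First let $\M$ be separably-acting and $S$ admissible. Fix $b_0\in\M_{sa}$ and $\varepsilon>0$. Choose a maximal orthogonal family of nonzero central projections $z_i$ such that $z_iS$ has a mate $b_i\in z_i\M$ within $\varepsilon$ of $z_ib_0$. Suppose that $z=1-\sum z_i$ is nonzero. If $z\M$ is abelian, Lemma \ref{L:glue}(1) contradicts maximality. If not, the real or imaginary part of some element of $zS$ is noncentral, and Lemma \ref{L:local} contradicts maximality. So $\sum z_i=1$. The family is countable, and Lemma \ref{L:glue}(2), applied to $\sum b_i$, gives a mate for $S$ within $2\varepsilon$ of $b_0$. By Lemma \ref{L:Gdelta} the mates for $S$ are a dense $G_\delta$, and Baire's theorem handles countably many sets.

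In general, Theorem \ref{T:S}(3) gives $\M=\sum^\oplus_{i\in I}z_i\M$ with $|I|\leq\C$ and each summand separably-acting. Let $S_1,S_2,\dots$ be admissible. For each $i$, choose a common mate $b_i\in z_i\M$ for the sets $z_iS_n$ within $\varepsilon$ of $z_ib_0$. Another application of Lemma \ref{L:glue}(2) to $\sum b_i$ gives a common mate for the $S_n$ within $2\varepsilon$ of $b_0$.
\end{proof}

\begin{corollary}\label{C:main}
Let $\M$ be countably-generated.
\begin{enumerate}
\item An element $a\in\M_{sa}$ is the real part of a single generator if and only if $\{a\}$ is admissible. In a factor this holds for every nonscalar $a$.
\item If $S$ is admissible, the unitaries $u$ with $W^*(S,u)=\M$ are norm dense in $\U(\M)$. They form a $G_\delta$ if $\M$ is separably-acting.
\end{enumerate}
\end{corollary}

\begin{proof}
(1): We have $W^*(a+ib)=W^*(a,b)$ for $b\in\M_{sa}$.

(2): Any unitary is $e^{ib_0}$ with $\|b_0\|\leq\pi$. Approximate $b_0$ by mates $b$ with $\|b\|<\pi$, and note that $W^*(e^{ib})=W^*(b)$. The second sentence is Lemma \ref{L:Gdelta}.
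\end{proof}

\section{Generators in prescribed unitary orbits}\label{S:orbits}

Theorem \ref{T:main} gives no control over the spectral distribution of the mate. We now obtain complete control when $\M$ is a separably-acting $\mathrm{II}_1$ factor, \textit{which we assume throughout this section}. The trace is denoted $\tau$, and free products are taken with respect to traces.

The statement has a model in the theory of algebraic groups. Gerhardt showed that only two things can prevent elements of given conjugacy classes from generating a Zariski dense subgroup of $SL_m$, $m\geq3$: eigenspaces so large that they must intersect, and a pair of classes with quadratic minimal polynomials (\cite[Theorem 1.1]{Ge}). To measure the first obstruction for a tracial von Neumann algebra $\A$, put
$$\mu(\A)=\max\{\tau(z)/k^2\mid z\text{ is a central projection of }\A\text{ with }z\A\simeq\mathbb{M}_k,\ k\geq1\},$$
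with $\mu(\A)=0$ if $\A$ has no matrix summand. If $\A$ is generated by a normal operator, $\mu(\A)$ is the largest trace of an eigenprojection. We quote two facts from free probability.

\begin{theorem}\label{T:free} ${}$
\begin{enumerate}
\item \textsc{Independence} $($\cite[Theorem 2.1]{P1}, \cite[Theorem 0.1]{P2}$)$. For a free ultrafilter $\omega$ on $\mathbb{N}$, the tracial ultrapower $\M^\omega$ contains a Haar unitary $w$ free from $\M$. In particular the algebras $w^j\M w^{-j}$ are free.
\item \textsc{Structure} $($\cite{Dy}, \cite[Theorem 4.1]{U}$)$. Let $\A,\B\neq\mathbb{C}$ be tracial von Neumann algebras. The matrix summands of $\A*\B$ correspond to the pairs of summands $\mathbb{M}_k$ of $\A$ and $\mathbb{M}_l$ of $\B$ whose units have traces $\alpha,\beta$ with $\gamma=\alpha/k^2+\beta/l^2-1>0$. Such a pair contributes $\mathbb{M}_m$, where $m=\max\{k,l\}$, with unit of trace $m^2\gamma$. Unless $\dim\A=\dim\B=2$, the complement of these summands is a $\mathrm{II}_1$ factor.
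\end{enumerate}
\end{theorem}

Part (2) gives $\mu(\A*\B)=\max\{0,\mu(\A)+\mu(\B)-1\}$, and so by induction
\begin{equation}\label{E:mu}
1-\mu(\A_1*\dots*\A_n)=\min\Big\{1,\ \sum\nolimits_j(1-\mu(\A_j))\Big\}.
\end{equation}

As before, we will capture a corner and then show that it has full central support. For the first task we hide a mate in the angle operator of two projections (\cite{H2}).

\begin{lemma}\label{L:angle}
Let $p_0,q\in\M$ be projections, and let $y\in\M_{sa}$ lie outside the span of $q$ and $q^\perp$. There are projections $p$ arbitrarily close to $p_0$ such that $x=qpq^\perp$ satisfies $x\M x^*\subseteq W^*(p,q,y)$.
\end{lemma}

\begin{proof}
If $x_0=qp_0q^\perp$ is zero, take $p=p_0$. Otherwise let $x_0=|x_0^*|v$ be the polar decomposition, and put $g=vv^*\leq q$ and $g'=v^*v\leq q^\perp$.

\underline{We may assume that $S=\{gyg,\ gyv^*,\ vyv^*\}$ is not contained in $\mathbb{C}g$}: Let $\N=q\M q\oplus q^\perp\M q^\perp$. Conjugating $p_0$ by $w\in\U(\N)$ conjugates $g$ and $v$ by $w$. So it is enough to find $w\in\U(\N)$, arbitrarily close to $1$, for which
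$$T(w)=(gw^*ywg,\ gw^*ywv^*,\ vw^*ywv^*)$$
is nonzero in $(g\M g/\mathbb{C}g)^3$. In fact any $w$ with $T(w)\neq0$ will do. For then $w=e^{ih}$ with $h\in\N_{sa}$, and the real analytic function $t\mapsto T(e^{ith})$ is nonzero at arbitrarily small $t$.

Suppose that $qyq\notin\mathbb{C}q$, and let $s\neq0,q$ be a spectral projection of $qyq$ in $q\M q$. A maximal abelian *-subalgebra of $q\M q$ containing $qyq$ is diffuse, so it contains a projection $\tilde g$ of trace $\tau(g)$ that is orthogonal to neither $s$ nor $q-s$. Then $\tilde gy\tilde g\notin\mathbb{C}\tilde g$, and we take $w$ with $wgw^*=\tilde g$. If $q^\perp yq^\perp\notin\mathbb{C}q^\perp$, the same argument with $g'$ makes the third entry of $T(w)$ nonscalar. In the remaining case $qyq^\perp\neq0$. The unitary conjugates of $g$ in $q\M q$ have supremum $q$, and those of $g'$ in $q^\perp\M q^\perp$ have supremum $q^\perp$. Hence $gw^*ywv^*\neq0$ for some $w\in\U(\N)$. If this element is scalar, replace $w$ by $w(k+g^\perp)$ for a nonscalar $k\in\U(g\M g)$. This multiplies it on the left by $k^*$.

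\underline{Changing the angle}: The equation $p_0^2=p_0$ says that $c_1=qp_0q$ and $c_2=q^\perp p_0q^\perp$ satisfy
$$x_0x_0^*=c_1-c_1^2,\qquad x_0^*x_0=c_2-c_2^2,\qquad c_1x_0+x_0c_2=x_0.$$
It follows that $e=g+g'$ commutes with $p_0$, that $qp_0e^\perp q^\perp=0$, and that $p_0=p_0e^\perp+R(gp_0g)$, where
$$R(c)=c+(c-c^2)^{1/2}v+v^*(c-c^2)^{1/2}+v^*(g-c)v\qquad(0\leq c\leq g).$$
Each $R(c)$ is a projection under $e$, and $R$ is continuous.

The set $S$ is admissible in the factor $g\M g$. By Theorem \ref{T:main} it has mates $c$ arbitrarily close to $gp_0g$ whose spectrum in $g\M g$ lies in $(0,1)$. Put $p=p_0e^\perp+R(c)$. Then $x=(c-c^2)^{1/2}v$ still has polar part $v$. So $W^*(p,q,y)$ contains $v$, $g$, $S$, and $c=gpg$. It therefore contains $g\M g\supseteq x\M x^*$.
\end{proof}

For the second task we transfer information from the free product to generic conjugates, using the rank $\rk(x)=\tau(l(x))$. The principle that free variables have the largest possible ranks is developed in \cite{ACSY}. Popa's theorem was combined with Baire's in \cite{LN} to obtain generic irreducibility, and again in \cite{O}. Note that
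\begin{equation}\label{E:rank}
\rk(x)=\sup\nolimits_m\tau(\min\{mxx^*,1\}).
\end{equation}
By a \textit{polynomial} in $u=(u_1,\dots,u_n)\in\U(\M)^n$ we mean a finite sum of products of the $u_j$, the $u_j^*$, and fixed elements of $\M$.

\begin{lemma}\label{L:rank}
For any polynomial $P$ and real number $\gamma$, the set $\{u\in\U(\M)^n\mid\rk P(u)>\gamma\}$ is open, and it is either empty or dense.
\end{lemma}

\begin{proof}
Openness follows from \eqref{E:rank}. Let $u$ belong to the set, and let $u'\in\U(\M)^n$ be arbitrary. After a small change in $u'$, each $u_j^*u_j'$ has finite spectrum omitting $-1$. It then equals $(1+ih_j)(1-ih_j)^{-1}$ for some $h_j\in\M_{sa}$ with finite spectrum. The path
$$u_j(t)=u_j(1+ith_j)(1-ith_j)^{-1}\qquad(t\in\mathbb{R})$$
has $u(0)=u$ and $u(1)=u'$. Multiplying $P(u(t))$ by a suitable scalar polynomial without real zeros gives an expression $Y(t)=\sum_{l=0}^dt^lY_l$, with $Y_l\in\M$ and $d\geq1$. It suffices to show that $\rk Y(t)\geq\rk Y_0$ for all but countably many $t$.

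Let $\M$ act on $\h$, let $e$ be the right support of $Y_0$, and let $k_t\in\M$ be the projection onto $e\h\cap\ker Y(t)$. Fix distinct nonzero $t_1,\dots,t_m$. For vectors $\xi_j\in k_{t_j}\h$ and $s\in\mathbb{Z}$, put $\eta_s=\sum_jt_j^s\xi_j\in e\h$. Then
$$\sum\nolimits_{l=0}^dY_l\eta_{s+l}=\sum\nolimits_jt_j^sY(t_j)\xi_j=0.$$
Suppose that $\eta_0=\dots=\eta_{d-1}=0$. Since $Y_0$ is injective on $e\h$, downward induction gives $\eta_s=0$ for all $s<0$. By invertibility of the Vandermonde matrix, every $\xi_j$ is zero.

This shows that the $d\times m$ matrix $(t_j^sk_{t_j})_{0\leq s<d,\,1\leq j\leq m}$ has right support $\mathrm{diag}(k_{t_1},\dots,k_{t_m})$. Its left support lies in $\mathbb{M}_d\otimes\M$, so $\sum_j\tau(k_{t_j})\leq d$. As the $t_j$ were arbitrary, $k_t=0$ for all but countably many $t$. For those $t$, $\rk Y(t)\geq\rk(Y(t)e)=\tau(e)=\rk Y_0$.
\end{proof}

\begin{theorem}\label{T:orbits}
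Let $\A_1,\dots,\A_n$ $(n\geq2)$ be von Neumann subalgebras of a separably-acting $\mathrm{II}_1$ factor $\M$, none equal to $\mathbb{C}$. For $u\in\U(\M)^n$ put $\QQ_u=W^*(u_1\A_1u_1^*,\dots,u_n\A_nu_n^*)$. The following are equivalent:
\begin{enumerate}
\item $\QQ_u=\M$ for some $u$;
\item $\sum_j(1-\mu(\A_j))\geq1$, and if $n=2$ then $\A_1$ and $\A_2$ are not both two-dimensional;
\item $\A_1*\dots*\A_n$ is a factor;
\item $\{u\mid\QQ_u=\M\}$ is a norm dense $G_\delta$ in $\U(\M)^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
It is trivial that (4) implies (1).

\underline{(1) $\Rightarrow$ (2)}: We may assume that the $\A_j$ themselves generate $\M$. Two projections generate a type I algebra, which gives the second condition. Suppose that $\sum(1-\mu(\A_j))<1$. Then each $\mu(\A_j)$ is positive, and is attained at a summand $z_j\A_j\simeq\mathbb{M}_{k_j}$. An index with $k_j\geq2$ contributes at least $\frac34$ to the sum, so after renumbering $k_j=1$ for all $j\geq2$. The projection $r=\bigvee_{j\geq2}z_j^\perp$ satisfies
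$$\tau(r)\leq\sum\nolimits_{j\geq2}(1-\mu(\A_j))<\mu(\A_1)=\tau(z_1)/k_1^2.$$
Let $s=\bigvee\{l(ar)\mid a\in z_1\A_1\}\leq z_1$. This projection commutes with $\A_1$. It suffices to let $a$ run through a basis, so $\tau(s)\leq k_1^2\tau(r)<\tau(z_1)$. Thus $f=z_1-s$ is nonzero and commutes with $\A_1$. Also $fr=fz_1r=0$. For $j\geq2$ this gives $f\leq z_j$, so $f$ commutes with $\A_j$. Hence $f$ is central in $\M$, and $f=1$. But then $z_2=1$ and $\A_2=\mathbb{C}$, a contradiction.

\underline{(2) $\Rightarrow$ (3)}: By \eqref{E:mu} the free product has no matrix summand. Apply Theorem \ref{T:free}(2) to $\A_1*\dots*\A_{n-1}$ and $\A_n$.

\underline{(3) $\Rightarrow$ (4)}: The set is a $G_\delta$ by Lemma \ref{L:Gdelta}, so we only need density. A free product of two two-dimensional algebras is an infinite-dimensional finite type I algebra, hence not a factor. If $n=2$ we may therefore assume that $\dim\A_2\geq3$. Choose projections $p\in\A_1$ and $q\in\A_2$ different from $0$ and $1$, and put
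$$p_u=u_1pu_1^*,\qquad q_u=u_2qu_2^*,\qquad x(u)=q_up_uq_u^\perp\in\QQ_u.$$
We show that each of the following holds on a set containing a dense $G_\delta$:
\begin{enumerate}
\item[(a)] $x(u)\M x(u)^*\subseteq\QQ_u$;
\item[(b)] $l(x(u))$ has central support $1$ in $\QQ_u$.
\end{enumerate}
Since $x\M x^*$ is $\sigma$-weakly dense in $l(x)\M l(x)$, Lemma \ref{L:corner} and Baire's theorem will then finish the proof.

Condition (a) can be tested on a countable $\sigma$-weakly dense subset of $\M$, so it defines a $G_\delta$ by Lemma \ref{L:Gdelta}. For density, start from any $u$. If $n=2$, there is a self-adjoint $y\in u_2\A_2u_2^*$ outside the span of $q_u$ and $q_u^\perp$. If $n\geq3$, take a nonscalar self-adjoint $y\in u_3\A_3u_3^*$. It is not isolated in its unitary orbit, and only finitely many elements of that span have the same spectrum as $y$. So a small change in $u_3$ puts $y$ outside the span. In either case, Lemma \ref{L:angle} achieves (a) by a small change in $u_1$.

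For (b), take $w$ from Theorem \ref{T:free}(1) and put $\mathbf{u}=(w,w^2,\dots,w^n)$. The algebra $\QQ_{\mathbf u}\subseteq\M^\omega$ is isomorphic to $\A_1*\dots*\A_n$, so it is a factor. By freeness,
$$\tau(x(\mathbf u)x(\mathbf u)^*)=\tau(p)\tau(p^\perp)\tau(q)\tau(q^\perp)>0.$$
Let $W$ range over the polynomials that are products of terms $u_jau_j^*$ with $a\in\A_j$. The projection $\bigvee_Wl(W(\mathbf u)x(\mathbf u))$ is nonzero and central in $\QQ_{\mathbf u}$, so it is $1$. For each $k\geq1$ there are thus $W_1,\dots,W_m$ such that the polynomial $P_k=\sum_sW_sxx^*W_s^*$ has $\rk P_k(\mathbf u)>1-1/k$. Representing $w$ by a sequence of unitaries and using \eqref{E:rank}, we see that
$$O_k=\{u\in\U(\M)^n\mid\rk P_k(u)>1-1/k\}$$
is nonempty. By Lemma \ref{L:rank} it is open and dense. The central support of $l(x(u))$ in $\QQ_u$ dominates every $l(P_k(u))$, so (b) holds on $\bigcap_kO_k$.
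\end{proof}

\begin{example}
Condition (2) does not depend on $\M$, so the following hold in every separably-acting $\mathrm{II}_1$ factor.
\begin{enumerate}
\item There are generating projections with traces $t_1,\dots,t_n\in(0,\frac12]$ if and only if $n\geq3$ and $\sum t_j\geq1$. In that case any projections with these traces generate after an arbitrarily small perturbation.
\item Two unitaries of trace zero, of orders $2$ and $3$, generate after one of them is conjugated by a suitable unitary arbitrarily close to $1$. Here the sum in (2) is $\frac12+\frac23$.
\item A subalgebra $\A$ generates together with one of its unitary conjugates if and only if $\dim\A\geq3$ and $\mu(\A)\leq\frac12$. This covers every diffuse subalgebra, and every unital copy of $\mathbb{M}_2$.
\end{enumerate}
\end{example}

\section{Cardinal invariants for double duals of $C^*$-algebras}\label{S:dual}

For a general von Neumann algebra both factors are needed in the formula $\chi_r=\gen\cdot\dec$. We now show that for a double dual the first is redundant. The difficulty is that $\A^{**}$ may have $\sigma$-finite summands requiring very many generators, as happens for reduced $C^*$-algebras of large free groups. So we cannot argue one summand at a time, and we use weak* compactness of the state space instead. The middle step below is a noncommutative form of Douglas's description of extremal measures (\cite{Do}).

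\begin{theorem}\label{T:dual}
For every infinite-dimensional $C^*$-algebra $\A$,
$$\gen(\A^{**})\leq\dec(\A^{**})=\chi_r(\A^{**})=\dens(\A^*).$$
\end{theorem}

\begin{proof}
Put $\M=\A^{**}$ and $\lambda=\dec(\M)$, an infinite cardinal. By Theorem \ref{T:S}(1) it suffices to show that $\dens(\A^*)\leq\lambda$. Adjoining a unit changes neither side, so assume that $\A$ is unital. Regard states of $\A$ as normal states of $\M$. Call a state \textit{small} if its support $p$ satisfies $\chi_r(p\M p)\leq\lambda$.

\underline{The small states lie in a closed subspace $X\subseteq\A^*$ with $\dens(X)\leq\lambda$}: Choose a maximal orthogonal family of nonzero central projections $z_i$ with $\chi_r(z_i\M)\leq\lambda$, and let $z$ be its sum. The family has at most $\lambda$ members, so $\chi_r(z\M)\leq\lambda$. By Theorem \ref{T:S}(1), the space $X=(z\M)_*$ of functionals supported under $z$ has density character at most $\lambda$.

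Let $p$ be the support of a small state, and $c$ the central support of $p$. Write $c=\sum_{j\in J}v_jv_j^*$ with nonzero partial isometries satisfying $v_j^*v_j\leq p$. Then $|J|\leq\lambda$, and $c\M$ is generated by $p\M p$ and the $v_j$. Thus $\chi_r(c\M)=\gen(c\M)\cdot\dec(c\M)\leq\lambda$. Maximality forces $cz^\perp=0$, so the state belongs to $X$.

We now fix a set $T$ of at most $\lambda$ self-adjoint elements of $\A$, including $1$, that separates the points of $X$. To get one, take a dense subset of $X$ of cardinality at most $\lambda$, choose for each member $\varphi$ a contraction $a$ with $|\varphi(a)|\geq\|\varphi\|/2$, and pass to real and imaginary parts. Let $\rho$ be any state of $\A$, and let $K$ be the set of states agreeing with $\rho$ on $T$. This set is nonempty, convex, and weak* compact.

\underline{Every extreme point $\psi$ of $K$ is small}: Let $(\pi,\h,\xi)$ be the GNS representation of $\psi$, extended normally to $\M$, and put $\N=\pi(\A)'$. For $t\in T$ define a hermitian normal functional on $\N$ by $\omega_t(y)=\langle y\pi(t)\xi,\xi\rangle$. Suppose that all the $\omega_t$ vanish at a self-adjoint contraction $y\in\N$. Then
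$$\psi_\pm=\langle(1\pm y)\pi(\cdot)\xi,\xi\rangle$$
belong to $K$ and have average $\psi$, so both equal $\psi$. Hence $\langle y\pi(a)\xi,\pi(b)\xi\rangle=\langle y\pi(b^*a)\xi,\xi\rangle=0$ for all $a,b\in\A$, and $y=0$. The $\omega_t$ thus separate the points of $\N$, and by the Hahn--Banach theorem their span is dense in $\N_*$.

It follows that $\dens(\N_*)\leq\lambda$. By Theorem \ref{T:S}(1), $\N$ has a $\sigma$-strongly dense subset of cardinality at most $\lambda$, so $\dim\overline{\N\xi}\leq\lambda$. If $p$ is the support of $\psi$, then $\pi(p)\h=\overline{\N\xi}$. The algebra $p\M p$ acts faithfully on this space, since $\psi$ is faithful on $p\M p$. So $\psi$ is small.

\underline{$X=\A^*$}: The extreme points of $K$ lie in $X$ and agree on $T$, so there is only one. By the Krein--Milman theorem $K$ is a singleton. Therefore $\rho$ is itself extreme in $K$ and belongs to $X$. Since the states span $\A^*$, we are done.
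\end{proof}

Sherman found the range of $(\gen,\dec)$ on all von Neumann algebras, up to the answer to the generator problem (\cite[Theorem 4.3]{S}). We can now do the same for double duals.

\begin{corollary}
As $\A$ ranges over the nonzero $C^*$-algebras, $(\gen(\A^{**}),\dec(\A^{**}))$ ranges over
$$\{(1,\lambda)\mid1\leq\lambda\leq\C\}\ \cup\ \{(\kappa,\lambda)\mid\aleph_0<\kappa\leq\lambda\leq2^\kappa\}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{T:O} and \cite[Theorem 3.4]{S}, $\gen$ is always $1$ or uncountable. Theorems \ref{T:S}(1) and \ref{T:dual} then exclude all pairs not listed. The pairs $(1,\lambda)$ come from $\A=c_0(\lambda)$. For the others, let $\A$ be the $c_0$-sum of $\lambda$ copies of the compact operators on $\ell^2_\kappa$. Its double dual is the direct sum of $\lambda$ copies of $\B(\ell^2_\kappa)$, each having $\gen=\dec=\kappa$ (\cite[Example 2.3]{S}). Theorem \ref{T:S}(2) gives the value $(\kappa,\lambda)$.
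\end{proof}

\end{document}
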